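# TIME MOMENTS OF ALL ORDERS FOR THE INSTANTANEOUS SPACE AVERAGES IN FRAGMENTATION WITH KOLMOGOROV TIME SCALES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling of all time moments of the instantaneous space averages in Esipov's fragmentation model. Previously the first two moments were computed, for one special break-up rule. For a general rule and every real order $r>0$ we express the exponent through a single convex function. There are three phases, and in two of them the moments are found up to constant factors. We also find the observation time needed to measure these moments. It can be much shorter than the signal-to-noise ratio suggests, and its exponent can jump as $r$ is varied. When the ratios of successive lifetimes stay away from 0 and 1, a snapshot of the cascade is shown to be comparable to percolation on its tree.

PACS Numbers: 47.25.Cg, 05.40.+j

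## 1. Introduction

In the random $\beta$-model of turbulence [2] the only clock is the generation number. Esipov [1] gave each eddy a random lifetime of Kolmogorov size. The cascade then accelerates and shatters [3,4], so that an average over all space still fluctuates in time. He proposed to describe these fluctuations by the time moments $\langle\langle u^{q}\rangle_s^r\rangle_t$. He computed the cases $r=1,2$ for equal splitting with two contraction factors, and left large $r$ open. He also estimated the necessary averaging time from the signal-to-noise ratio.

Later work has settled several neighboring questions. Haas and Ged [5] found when the formation of dust has a density in time, and related this density to the small fragments present at a given instant. Steady states with immigration were studied in [6]. Equal splitting is the Aldous–Shields tree, for which unweighted counts are known in detail [7]. For static cascades, divergence of moments and freezing are classical [8,9], and they have been studied for projections along the axes of a grid [10]. To our knowledge none of this gives the moments of a velocity-weighted snapshot, in which the eddies overlap at random in time and the lifetimes are correlated with the weights.

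Our results concern the fragmentation model and make no claim about the Navier–Stokes equations. We answer two questions.

(1) How do the moments scale? Let $\bar S_n(q)$ be the steady-state sum of $u^q$ over the eddies of volume about $e^{-n}$ that are present at one instant. We prove, for all real $q,r>0$, that

$$
\Lambda(q,r):=\lim_{n\to\infty}\frac1n\ln \mathsf E\,\bar S_n(q)^r=
\begin{cases}
qr\displaystyle\max_{q\le\theta\le qr}\phi(\theta)/\theta,& r\ge1,\\[2mm]
qr\displaystyle\min_{qr\le\theta\le q}\phi(\theta)/\theta,& r\le1,
\end{cases}\tag{1}
$$

where $\phi$ is defined by Eq. (2). Theorem 2 gives sharper estimates.

(2) How long must one observe? Theorem 3 shows that in the collective phase any diverging time suffices, even when the variance is enormous. When rare eddies dominate, the time can be $\exp(hn+O(\sqrt n))$, with an explicit $h>0$.

Several ideas are borrowed. The three phases have the same form as for the moments of the random energy model [8]. The comparison with percolation is in the spirit of [11], and the marked eddy is the size-biasing method of [12]. Thresholds on the sample size analogous to ours occur for independent samples in [13].

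## 2. The fragmentation model

An eddy $v$ has velocity $u_v$, volume $e^{-s_v}$ and an exponential lifetime of mean $\tau_v$. The largest eddy has $u=\tau=1$ and $s=0$. When an eddy dies it is replaced by two daughters with parameters

$$(w_iu_v,\ \lambda_i\tau_v,\ s_v+\sigma_i),\qquad i=1,2 .$$

The six multipliers may have any joint law. They are drawn afresh at every break-up, independently of the exponential clocks. We assume that $w_i,\lambda_i,\sigma_i$ are positive and bounded above, and that the essential infimum $\Delta$ of $\min(\sigma_1,\sigma_2)$ is positive. The cascade is called *shattering* if $\lambda_i<1$ almost surely.

In [1] the daughters receive energy fractions $X_1+X_2=1$ and volume fractions $\beta_i$, so that

$$w_i=(X_i/\beta_i)^{1/2},\qquad \lambda_i=X_i^{\gamma-1},\qquad \sigma_i=-\ln\beta_i .$$

Kolmogorov time scales correspond to $\gamma=13/11$. Thus every break-up kernel is allowed, together with every law of $\beta$ supported away from 0 and 1.

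The *shell* $\mathcal S_n$ consists of the eddies with $n\le s_v<n+\Delta$. Their length scale is $l=e^{-n/3}$, and a line of descent meets the shell at most once. For a cascade started at time zero, let $S_n(q,t)$ be the sum of $u_v^q$ over the shell eddies alive at time $t$. This is the unnormalized space average of [1]. Occupation numbers are included by taking $w_i\equiv1$.

In the steady state, largest eddies are injected at the points of a Poisson process of rate $\rho$ on the whole time axis. We write $\bar S_n(q,t)$ for the sum over all cascades. This process is stationary and ergodic, so its time moments equal $\mathsf E\bar S_n(q)^r$.

Define $\phi(\theta)$ by

$$\mathsf E\sum_{i=1,2}w_i^\theta\lambda_i\,e^{-\phi(\theta)\sigma_i}=1 .\tag{2}$$

It is convex by Hölder's inequality, and analytic for $\theta>0$ by the implicit function theorem. The summands in (2), used as weights, define a probability law $Q_\theta$ for one step $(w,\lambda,\sigma)$. We denote its mean by $\langle\cdot\rangle_\theta$. For $\theta>0$ the logarithms of $w$ and $\lambda$ have all moments under this law.

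Independent steps generate a path $(u_k,\tau_k,s_k)$ and two random walks,

$$\xi_k=\theta\ln u_k-\phi(\theta)s_k,\qquad \eta_k=\xi_k+\ln\tau_k .$$

Differentiating (2) gives $\phi'=\langle\ln w\rangle_\theta/\langle\sigma\rangle_\theta$. The mean steps of the two walks are therefore $-H\langle\sigma\rangle_\theta$ and $h\langle\sigma\rangle_\theta$, where

$$H(\theta)=\phi(\theta)-\theta\phi'(\theta),\qquad h(\theta)=-H(\theta)+\frac{\langle\ln\lambda\rangle_\theta}{\langle\sigma\rangle_\theta}.\tag{3}$$

The function $H$ is either strictly decreasing or constant, and $(\phi/\theta)'=-H/\theta^2$. We call the case $H\equiv0$ *marginal*.

Let $\nu$ be the first $k$ with $s_k\ge n$. Summing over the tree one generation at a time gives, for any function $\Psi\ge0$ of the line of descent,

$$\mathsf E\sum_{v\in\mathcal S_n}u_v^\theta\tau_v\Psi=\big\langle e^{\phi(\theta)s_\nu}\Psi\,;\ s_\nu<n+\Delta\big\rangle_\theta .\tag{4}$$

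Throughout we put

$$p=qr,\qquad d(r)=\phi(qr)-r\phi(q).$$

The function $d$ is convex, with $d(1)=0$ and $d'(1)=-H(q)$. Positive constants $c,C$ do not depend on $n$. The sign $\asymp$ means that the ratio stays between two such constants for large $n$.

## 3. The evolution equation

Let $n>0$. Until the first break-up $S_n=0$. At time $t$ after it, $S_n=U_1(t)+U_2(t)$, where

$$U_i(t)=w_i^q\,S^{(i)}_{n-\sigma_i}(q,t/\lambda_i)$$

and the $S^{(i)}$ are independent copies of $S$. If $\Psi\ge0$ and $\Psi(0)=0$, then $f(t)=\mathsf E\Psi(S_n(q,t))$ obeys the backward equation

$$f(t)=\int_0^te^{-(t-t')}\,\mathsf E\Psi\big(U_1(t')+U_2(t')\big)\,dt' .\tag{5}$$

In particular $e^tf(t)$ is nondecreasing, and

$$\sup_tf\le\int_0^\infty f,\qquad f(t)\ge \frac{e^{-t}}K\int_0^Kf\quad\text{for }t\ge K>0.\tag{6}$$

These inequalities also hold for $n\le0$, where $f$ is a multiple of $e^{-t}$. They remain true conditionally on all the multipliers.

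Put $m_r(q,n)=\int_0^\infty\mathsf ES_n(q,t)^r\,dt$. For $r\ge1$ it is finite, because the shell contains a bounded number of eddies. By the renewal theorem, $Q_\theta(s_\nu<n+\Delta)\to\Delta/\langle\sigma\rangle_\theta$. This includes the lattice case, where $\Delta$ is a multiple of the span. Hence (4) gives

$$m_1(\theta,n)\asymp e^{n\phi(\theta)},\tag{7}$$

and the upper bound holds for all $n$.

For a shattering cascade, apply (4) with $\Psi=\sum_{k\le\nu}\tau_k$. It bounds $\int t\,\mathsf ES_n(\theta,t)\,dt$ by $Ce^{n\phi(\theta)}\sum_k\langle\lambda\rangle_\theta^k$, and the series converges. Therefore

$$\int_K^\infty\mathsf ES_n(\theta,t)\,dt\le CK^{-1}e^{n\phi(\theta)} .\tag{8}$$

**Lemma.** *Let $r>1$. Then $m_r(q,n)\ge m_1(p,n)$, and*

$$m_r(q,n)\le C e^{nr\phi(q)}\times\begin{cases}1,&d(r)<0,\\ 1+n,&d(r)=0,\\ e^{nd(r)},&d(r)>0.\end{cases}\tag{9}$$

*In the marginal case $1+n$ is replaced by a power of $1+n$. If the cascade is shattering and not marginal, and $d(r)=0$, then $m_r(q,n)\asymp ne^{n\phi(p)}$.*

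*Proof.* Integrating (5) over time gives

$$m_r(q,n)=\mathsf E\sum_iw_i^p\lambda_i\,m_r(q,n-\sigma_i)+R(n),$$

$$R(n)=\int_0^\infty\mathsf E\big[(U_1+U_2)^r-U_1^r-U_2^r\big]dt\ge0 .$$

We iterate until the argument becomes nonpositive, where $m_r=m_1$. The result is

$$m_r(q,n)=m_1(p,n)+\Big\langle\sum_{k<\nu}e^{\phi(p)s_k}R(n-s_k)\Big\rangle_p .\tag{10}$$

This proves the first claim.

The bracket in $R$ is at most $C(U_1^{r-1}U_2+U_1U_2^{r-1})$, and $U_1,U_2$ are independent given the first multipliers. In each product we integrate the linear factor over time and bound the other by its supremum. By (6), $\sup_t\mathsf ES^{r-1}$ is at most $m_1^{r-1}$ for $r\le2$, and at most $m_{r-1}$ for $r>2$.

For $r\le2$ this gives $R(n)\le Ce^{nr\phi(q)}$. For $r>2$ we use induction on $\lceil r\rceil$, together with the convexity inequality $d(r-1)\le\frac{r-2}{r-1}d(r)$. There are three cases.

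- If $d(r)\le0$ and the cascade is not marginal, then $d(r-1)<0$. Indeed, $d$ cannot vanish on an interval, by analyticity. Again $R(n)\le Ce^{nr\phi(q)}$.
- If $d(r)>0$, then $R(n)\le Ce^{n(r\phi(q)+\kappa)}$ for some $\kappa<d(r)$.
- In the marginal case, $R(n)e^{-nr\phi(q)}$ is bounded by a power of $1+n$.

Since the $s_k$ are at least $\Delta$ apart, substitution in (10) yields (9).

For the last claim choose $\alpha\in(1,r)$, so that $d(\alpha)<0$. By (7) and (8) there is a $K$ with $\int_0^K\mathsf ES_n\,dt\ge ce^{n\phi(q)}$. By (9), $m_\alpha\le Ce^{n\alpha\phi(q)}$. Hölder's inequality then gives, for small $\delta>0$,

$$\int_0^K\mathsf P\big(S_n(q,t)>\delta e^{n\phi(q)}\big)\,dt\ge c .$$

By (6), this probability is at least $ce^{-t}$ for every $t\ge K$. Now use $(U_1+U_2)^r-U_1^r-U_2^r\ge(2^r-2)\min(U_1,U_2)^r$ and integrate over $t\ge K$. We obtain $R(n)\ge ce^{nr\phi(q)}$ for large $n$. The sum in (10) then has at least $cn$ terms of size $e^{n\phi(p)}$. ∎

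## 4. Fluctuations of the cascade as percolation

When the lifetime ratios stay away from 0 and 1, time can be eliminated altogether. Given the multipliers, keep the edge to each daughter independently with probability $\lambda_i$. Let $Z_n(q)$ be the sum of $u_v^q$ over the shell eddies that remain connected to the root.

**Theorem 1.** *Suppose $0<\lambda_-\le\lambda_i\le\lambda_+<1$. There are constants, depending only on $\lambda_\pm$ and $\rho$, such that for all $z,q,n>0$*

$$c\,\big(1-\mathsf Ee^{-zZ_n(q)}\big)\le1-\mathsf Ee^{-z\bar S_n(q)}\le C\,\big(1-\mathsf Ee^{-zZ_n(q)}\big).$$

*Consequently $\mathsf E\bar S_n(q)^r\asymp\mathsf EZ_n(q)^r$ for $0<r<1$.*

*Proof.* Fix all the multipliers of one cascade. Let $f_v(t)$ be the mean of $1-e^{-zS}$, where $S$ is the contribution of the subtree of $v$ at time $t\tau_v$ after the birth of $v$. Put $a_v=\int_0^\infty f_v$. Let $\pi_v$ be the mean of $1-e^{-zZ}$ for the percolated subtree of $v$.

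For $v$ in the shell, $f_v=\pi_ve^{-t}$, so $a_v=\pi_v$. Beyond the shell both vanish. For $s_v<n$, write $\tilde f_i(t)=f_i(t/\lambda_i)$ for the two daughters. By (5), $f_v$ is the convolution of $e^{-t}$ with $\tilde f_1+\tilde f_2-\tilde f_1\tilde f_2$. Thus

$$a_v=\lambda_1a_1+\lambda_2a_2-\int_0^\infty\tilde f_1\tilde f_2\,dt,\qquad \pi_v=\Phi(\lambda_1\pi_1,\lambda_2\pi_2),\tag{11}$$

where $\Phi(x,y)=x+y-xy$. Also $a_v\ge\max_i\lambda_ia_i$.

We first show that $f_v$ cannot drift to late times. When $a_v>0$, put $M_v=a_v^{-1}\int e^{t/2}f_v\,dt$. In the shell $M_v=2$. For $s_v<n$, Jensen's inequality gives

$$a_vM_v\le2\sum_i\lambda_ia_iM_i^{\lambda_i},\qquad\text{so}\qquad M_v\le4\max_iM_i^{\lambda_+}.$$

By induction $M_v\le M_*=4^{1/(1-\lambda_+)}$. With $K=2\ln(2M_*)$, Markov's inequality gives $\int_0^Kf_v\ge a_v/2$.

By (6), $f_v\le a_v$ everywhere, and $f_v(t)\ge a_ve^{-t}/2K$ for $t\ge K$. Hence there are $0<\kappa_-\le1\le\kappa_+$, depending only on $\lambda_\pm$, such that

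$$\kappa_-\lambda_1a_1\lambda_2a_2\le\int_0^\infty\tilde f_1\tilde f_2\,dt\le\kappa_+\lambda_1a_1\lambda_2a_2 .$$

We now prove $\kappa_-a_v\le\pi_v\le\kappa_+a_v$ by induction toward the root. The function $\Phi$ is nondecreasing in each variable on $[0,1]^2$. By (11),

$$\kappa_-a_v\le\Phi(\kappa_-\lambda_1a_1,\kappa_-\lambda_2a_2)\le\pi_v .$$

Similarly, $\kappa_+a_v\ge\Phi(\kappa_+\lambda_1a_1,\kappa_+\lambda_2a_2)\ge\pi_v$ if both arguments are at most 1. If one of them exceeds 1, then $\kappa_+a_v>1\ge\pi_v$ directly.

Finally, average over the multipliers. Poisson injection gives $1-\mathsf Ee^{-z\bar S_n}=1-\exp(-\rho\,\mathsf Ea_{\rm root})$, and $a_{\rm root}\le1/\kappa_-$. This proves the comparison. The statement on moments follows from $Y^r=c_r\int_0^\infty(1-e^{-zY})z^{-r-1}dz$. ∎

## 5. The steady-state regime

We return to the general assumptions of Section 2, so the cascade need not be shattering. The pairs $(q,r)$ fall into three phases and a transition line:

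| | $r\le1$ | $r>1$ |
|---|---|---|
| collective | $H(q)>0$ | $d(r)<0$ |
| single-eddy | $H(p)<0$ | $d(r)>0$ |
| frozen | $H(p)\ge0\ge H(q)$ | — |
| transition line | — | $d(r)=0$ |

In the frozen phase, $q_c$ denotes a zero of $H$ in $[p,q]$.

**Theorem 2.** *Eq. (1) holds for all $q,r>0$. More precisely, $\mu_n=\mathsf E\bar S_n(q)^r$ satisfies:*

- *$\mu_n\asymp e^{nr\phi(q)}$ in the collective phase;*
- *$\mu_n\asymp e^{n\phi(p)}$ in the single-eddy phase;*
- *$e^{-C\sqrt n}\le\mu_n\,e^{-np\phi(q_c)/q_c}\le C$ in the frozen phase, for large $n$;*
- *$\mu_n=e^{n\phi(p)+O(\ln n)}$ on the transition line, and $\mu_n\asymp ne^{n\phi(p)}$ there if the cascade is shattering and not marginal.*

*Proof.* Since $(\phi/\theta)'=-H/\theta^2$ and $H$ is nonincreasing, the four statements imply (1).

*Orders $r>1$.* The Mecke formula for Poisson processes [14] gives

$$\mu_n=\rho\int_0^\infty\mathsf E\big[S_n(t)\,(S_n(t)+\bar S_n)^{r-1}\big]dt\le C\big(m_r+m_1\mathsf E\bar S_n^{r-1}\big),$$

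where $S_n$ and $\bar S_n$ are independent. By induction on $\lceil r\rceil$, $\mu_n$ is finite. Using $\mathsf E\bar S_n^{r-1}\le\mu_n^{1-1/r}$ and Young's inequality, we get $\mu_n\le C(m_r+m_1^r)$.

Conversely, $\mu_n\ge\rho m_r$ by superadditivity, and $\mu_n\ge(\rho m_1)^r$ by Jensen's inequality. So $\mu_n\asymp m_r+m_1^r$, and the Lemma finishes this case.

*Upper bounds for $r\le1$.* For $p\le\theta\le q$ we have $\bar S_n(q)^{\theta/q}\le\bar S_n(\theta)$. By Jensen's inequality,

$$\mu_n\le\big(\mathsf E\bar S_n(\theta)\big)^{p/\theta}\le Ce^{np\phi(\theta)/\theta}.\tag{12}$$

Take $\theta=q$, $p$ or $q_c$ in the three phases.

*The collective lower bound for $r\le1$.* Here $d'(1)<0$, so $d(\alpha)<0$ for some $\alpha>1$. Then $\bar S_n(q)/\mathsf E\bar S_n(q)$ is bounded in $L^\alpha$. Hölder interpolation between the orders $r$ and $\alpha$ gives $\mu_n\ge c(\mathsf E\bar S_n(q))^r$.

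*The marked eddy.* For the remaining bounds, fix $\theta>0$ and define a law $\hat{\mathsf P}$ of the steady state with one marked eddy $*$ by

$$\hat{\mathsf E}\Psi=\frac{\mathsf E\sum_vu_v^\theta\Psi(v)}{\mathsf E\bar S_n(\theta)} .$$

The sum runs over the shell eddies alive at time zero.

To describe this law, apply the Mecke formula and integrate over the injection time of the marked cascade. The condition that $v$ be alive then becomes a weight equal to its lifetime. This has three consequences.

- By (4) and (7), the line of descent of $*$ has a bounded density with respect to $Q_\theta$, supported on $s_\nu<n+\Delta$.
- The lifetime of $*$ has conditional mean $2\tau_\nu$.
- Given their initial parameters and birth times, the sisters along the line start ordinary cascades. The other injections form an independent steady state.

The sister born at step $k+1$ has velocity at most $Cu_k$ and mean lifetime at most $C\tau_k$. By (6) and (7), its subtree contributes on average at most

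$$Cu_k^\theta e^{(n-s_k)\phi(\theta)}=Ce^{n\phi(\theta)+\xi_k}$$

*at any instant*. Its mean contribution integrated over time is at most $Ce^{n\phi(\theta)+\eta_k}$. The other injections are covered by the terms with $k=0$, and $*$ itself by those with $k=\nu$. If $\mathcal G$ denotes the multipliers along the line, we obtain

$$\hat{\mathsf E}\big[\bar S_n(\theta,0)\,\big|\,\mathcal G\big]\le Ce^{n\phi(\theta)}\sum_{k\le\nu}e^{\xi_k},\tag{13}$$

$$\hat{\mathsf E}\Big[\int_{-1}^1\bar S_n(\theta,t)\,dt\,\Big|\,\mathcal G\Big]\le Ce^{n\phi(\theta)}\sum_{k\le\nu}e^{\eta_k}.\tag{14}$$

Now $\bar S_n(q)^r\ge\max_vu_v^p\ge\sum_vu_v^{\theta+p}/\bar S_n(\theta)$ whenever the shell is occupied. Eq. (13) and the conditional Jensen inequality give

$$\mu_n\ge c\,\hat{\mathsf E}\Big[u_*^p\Big/\sum_{k\le\nu}e^{\xi_k}\Big],\qquad u_*^\theta\asymp e^{n\phi(\theta)+\xi_\nu}.\tag{15}$$

*The single-eddy lower bound for $r\le1$.* Take $\theta=p$, so that $\xi$ has positive drift. Reversing the order of the first $j$ steps leaves $s_j$ unchanged. Therefore

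$$
\hat{\mathsf P}\Big(\sum_{k\le\nu}e^{\xi_k-\xi_\nu}>y\Big)\le C\sum_jQ_p\Big(\sum_{k\le j}e^{-\xi_k}>y,\ n\le s_j<n+\Delta\Big)\le CQ_p\Big(\sum_{k\ge0}e^{-\xi_k}>y\Big),
$$

because the events for different $j$ are disjoint. The last series converges almost surely, so the probability is below $1/2$ for a large fixed $y$. Then (15) gives $\mu_n\ge ce^{n\phi(p)}$.

*The frozen lower bound.* Take $\theta=q_c$, so that $\xi$ is centered. Since $\nu\le n/\Delta+1$, Kolmogorov's inequality shows that $\max_{k\le\nu}|\xi_k|\le C\sqrt n$ with $\hat{\mathsf P}$-probability at least $1/2$. Inserting this in (15) completes the proof. ∎

The theorem also locates the point at which a snapshot stops representing the mean. If $H(q)>0$, the ratio $\bar S_n(q)/\mathsf E\bar S_n(q)$ is uniformly integrable. If $H(q)<0$, take $r$ slightly below 1. Then $d(r)<0$, and the ratio tends to zero in probability exponentially fast.

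The frozen prefactor can be refined when $\beta$ is constant. Assume the hypothesis of Theorem 1, that $w_i$ is bounded below, and that the cascade is not marginal. On the percolated tree, the displacements $V=\phi(q_c)\sigma-q_c\ln w$ define a branching random walk with bounded steps and at most two children. It satisfies $\mathsf E\sum e^{-V}=1$ and $\mathsf E\sum Ve^{-V}=0$, and it is supercritical because $\phi(0)=H(0+)>0$.

For such a walk let $W_{j,\alpha}$ be the sum of $e^{-\alpha V}$ over generation $j$. Hu and Shi [9, Theorems 1.5 and 1.6] prove that $\mathsf EW_{j,1}^r\asymp j^{-r/2}$ for $r<1$, and that $\mathsf EW_{j,\alpha}^r=j^{-3r\alpha/2+o(1)}$ for $1<\alpha<1/r$. With $\alpha=q/q_c$, Theorem 1 gives

$$\mu_n\,e^{-np\phi(q_c)/q_c}\ \begin{cases}\asymp n^{-r/2},&p<q_c=q,\\ =n^{-3p/(2q_c)+o(1)},&p<q_c<q.\end{cases}$$

## 6. The averaging time

Let $F(t)=\bar S_n(q,t)^r$. An observation of duration $T=T_n\ge1$ measures the ratio

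$$A_n=\frac1{T\mu_n}\int_0^TF(t)\,dt .$$

**Theorem 3.** *Let the cascade be shattering, and write $h=h(p)$. All limits of $A_n$ are in probability.*

*(a) In the collective phase, and in the single-eddy phase with $h<0$, $A_n\to1$ if and only if $T_n\to\infty$.*

*(b) In the single-eddy phase with $h\ge0$, $A_n\to1$ if $(\ln T_n-hn)/\sqrt n\to+\infty$. If this ratio tends to $-\infty$, then $A_n\to0$.*

*(c) In the frozen phase, $A_n\to1$ if $\liminf n^{-1}\ln T_n>0$.*

*For $r=1$ the rule given by the sign of $h$ in (a) and (b) holds for every $q$.*

*Proof. Step 1: domination in the single-eddy phase.* Use the marked law with $\theta=p$, and write

$$F=\sum_vu_v^pD_v,\qquad D_v=\big(\bar S_n(q)/u_v^q\big)^{r-1}.$$

We claim that $\hat{\mathsf E}D_*^{1+\epsilon}\le C$ for some $\epsilon>0$. For $r\le1$ we have $D_*\le1$. For $r>1$ put $q'=q[1-\epsilon(r-1)]$. By Hölder's inequality,

$$
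\mathsf E\bar S_n(p)\;\hat{\mathsf E}D_*^{1+\epsilon}=\mathsf E\big[\bar S_n(q')\,\bar S_n(q)^{(p-q')/q}\big]\le\big(\mathsf E\bar S_n(q')^{p/q'}\big)^{q'/p}\mu_n^{1-q'/p}.
$$

For small $\epsilon$ the pair $(q',p/q')$ is still in the single-eddy phase. By Theorem 2 the right side is then at most $Ce^{n\phi(p)}$, which proves the claim.

*Step 2: old cascades.* Let $\bar S^{>K}$ be the part of $\bar S_n(q,t)$ due to cascades older than $K$, and let $F^K=(\bar S_n-\bar S^{>K})^r$. Put

$$G_K=(\bar S^{>K})^r\ \ (r\le1),\qquad G_K=r\,\bar S^{>K}\bar S_n^{\,r-1}\ \ (r>1).$$

Then $G_K$ bounds both $F-F^K$ and $(\bar S^{>K})^r$. We estimate $\epsilon_K=\mathsf EG_K/\mu_n$.

For $r\le1$, repeat (12) with (8) in place of (7). This gives $\epsilon_K\le CK^{-c}$, with an extra factor $e^{C\sqrt n}$ in the frozen phase.

For $r>1$ the bound $\epsilon_K\le CK^{-c}$ also holds. In the collective phase, interpolate the $L^r$ norm of $\bar S^{>K}$ between (8) and the $L^\alpha$ bound on $\bar S_n$, where $\alpha>r$ and $d(\alpha)<0$. Then apply Hölder's inequality. In the single-eddy phase,

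$$\mathsf EG_K=r\,\mathsf E\bar S_n(p)\;\hat{\mathsf E}\big[D_*\,;\ \text{the marked cascade is older than }K\big].$$

The event has $\hat{\mathsf P}$-probability at most $C/K$ by (8), and Step 1 applies.

*Step 3: a law of large numbers.* Put $Y=\mu_n^{-1}\int_0^1F\,dt$. For an integer $K$ and $y>0$, consider

$$Y_j=\min\Big(y,\ \mu_n^{-1}\int_j^{j+1}F^K\,dt\Big).$$

These variables have variance at most $y$, and $Y_j,Y_{j'}$ are independent when $|j-j'|>K$. The two truncations change the mean by at most $\epsilon_K+\mathsf E(Y-y)_+$. Hence

$$\mathsf E|A_n-1|\le2\epsilon_K+2\mathsf E(Y-y)_++\sqrt{(2K+1)y/T}+O(1/T).\tag{16}$$

*Step 4: sufficiency in the collective and frozen phases.* Take $K=\lceil T^{1/3}\rceil$ and $y=T^{1/3}$. For $\alpha>1$,

$$\mathsf E(Y-y)_+\le y^{1-\alpha}\,\mathsf EF^\alpha/\mu_n^\alpha .$$

In the collective phase the last ratio is bounded when $\alpha$ is near 1. So (16) tends to zero whenever $T\to\infty$.

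In the frozen phase $\phi(\theta)/\theta$ is stationary at $q_c$. By (1), the ratio is at most $\exp[Cn(\alpha-1)^2+o(n)]$. If $T\ge e^{cn}$, the factor $y^{1-\alpha}$ dominates for $\alpha$ near 1. Step 2 gives $\epsilon_K\to0$ as well.

*Step 5: sufficiency in the single-eddy phase.* Fix $K$ and $M$, and take $y=T/K^2$. We have $F\le M\bar S_n(p)+\sum_vu_v^pD_v\mathbf 1\{D_v>M\}$. By stationarity,

$$\mathsf E(Y-y)_+\le C\hat{\mathsf E}[D_*;D_*>M]+CM\,\hat{\mathsf P}\Big(\int_{-1}^1\bar S_n(p,t)\,dt>\frac{y\mu_n}M\Big).\tag{17}$$

If $h<0$, the sum $\sum_{k\le\nu}e^{\eta_k}$ is bounded in probability. For any $h$, the walk $\eta_k-hs_k$ is centered with finite variance, so

$$\max_{k\le\nu}|\eta_k-hs_k|=O(\sqrt n)\quad\text{in }\hat{\mathsf P}\text{-probability}.\tag{18}$$

For $h\ge0$ the sum is therefore at most $\exp(hn+O(\sqrt n))$ in probability. By (14) and Markov's inequality, the last term of (17) tends to zero under the hypotheses of (a) or (b). Now let $n\to\infty$ in (16), and then $K,M\to\infty$.

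*Step 6: necessity in (a).* Suppose $T_n$ is bounded along a subsequence. Choose $K$ with $\epsilon_K\le1/4$ for all large $n$. With probability $e^{-\rho(K+T)}$ nothing is injected during $[-K,T]$. This event is independent of the earlier cascades, and given it the mean of $A_n$ is at most $1/4$. Thus $\mathsf P(A_n\le1/2)$ stays bounded away from zero.

*Step 7: short observations in (b).* Write $\ln T=hn-2\omega_n\sqrt n$ with $\omega_n\to\infty$. Call a shell eddy *rare* if

$$u_v^p\tau_v\ge\exp\big(n\phi(p)+hn-\omega_n\sqrt n\big).$$

By (18), the marked eddy is rare with probability tending to one. By Step 1, the other eddies contribute only $o(\mu_n)$ to the mean of $\sum_vu_v^pD_v$.

By (7), one cascade produces on average at most $Ce^{-hn+\omega_n\sqrt n}$ rare eddies. Their mean lifetimes are at most 1. So the mean number of rare eddies alive at some time in $[0,T]$ is at most

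$$C(T+1)e^{-hn+\omega_n\sqrt n}\le2Ce^{-\omega_n\sqrt n}\to0 .$$

Hence $A_n\to0$.

For $r=1$ we have $D_v\equiv1$ and $\mu_n\asymp e^{n\phi(q)}$ for every $q$. Steps 2 and 5–7 then apply without any restriction on the phase. ∎

## 7. The velocity moments and energy dissipation

**Occupation numbers.** Take $w_i\equiv1$ and $\lambda_i=X_i^{\gamma-1}$. Then $\phi=H$ is constant. Its sign is that of $\mathsf E(X_1^{\gamma-1}+X_2^{\gamma-1})-1$, which is the sign of $2-\gamma$.

For $1<\gamma<2$, the $r$-th moment of the occupation number therefore has the order of the $r$-th power of its mean. For $\gamma>2$, every moment has the order of the mean itself. This proves, for the steady state, the assertion of [1] that the threshold depends neither on the kernel nor on the contraction. The threshold agrees with the one for the formation of dust [5].

**The model of [1].** Let $X_i=1/2$, and let $\beta=b$ or $b^2$ with probabilities $P_1$ and $P_2$. Eq. (2) is quadratic and gives

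$$\phi(q)=\frac q2+\frac{1}{\ln(1/b)}\ln\frac{aP_1+\sqrt{a^2P_1^2+4aP_2}}2,\qquad a=2^{2-\gamma-q/2}.$$

The usual intermittency exponents are $\zeta_q=3[\phi(0)-\phi(q)]$.

As $q\to\infty$, $\phi$ approaches a straight line with intercept $\ln(2^{2-\gamma}P_2)/[2\ln(1/b)]$. By convexity, $H$ is never below this intercept. So if $2^{2-\gamma}P_2>1$, every pair $(q,r)$ with $q,r>0$ is collective.

The fit in [1] has $\gamma=13/11$, $b=0.728$ and $P_2=0.793$. (That paper uses both conventions for which contraction carries the weight $0.793$. This is the one that reproduces its asymptote $\zeta_q\approx1.45+0.138q$.) Then $2^{2-\gamma}P_2\approx1.40$, and Theorem 2 gives, for all $q,r>0$,

$$\frac{\langle\langle u^{q/r}\rangle_s^r\rangle_t}{\langle\langle1\rangle_s^r\rangle_t}\asymp l^{\,r\zeta_{q/r}} .\tag{19}$$

These are the averages left open in [1]. The exponent for $r=2$, which appeared there as a separate intermittency curve, is exactly $2\zeta_{q/2}$. For this fit the time fluctuations introduce no new exponents.

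**Uniform splitting.** New exponents do appear for other kernels. Let $X_1$ be uniform on $(0,1)$, with $\beta=1/2$ and $\gamma=13/11$. Writing $y=\gamma+\theta/2$, we find from (2) and (3)

$$\phi=\frac\theta2+\log_2\frac2y,\qquad H\ln2=\ln\frac2y+1-\frac\gamma y,\qquad h\ln2=\ln\frac y2-1+\frac1y .$$

For $r=1$ there are three distinct thresholds.

- Above $q\approx4.2$, where $\phi(2q)=2\phi(q)$, the signal-to-noise ratio vanishes as a power of $l$.
- Above $q\approx5.8$, where $H=0$, a typical snapshot is far below the mean.
- Only above $q\approx6.3$, where $h=0$, must the averaging time grow as a power of $1/l$.

Between the first and the last threshold, any diverging observation time recovers the mean. The signal-to-noise ratio therefore does not determine the averaging time.

The energy dissipation $u^3/l$ corresponds to $q=3$. Its transition lies at $r\approx5.0$, where $h(3r)\approx0.84$. Moments of lower order converge over any diverging time. Those of slightly higher order need a time of about $l^{-2.5}$ largest turn-over times.

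## 8. Conclusion

We have found the exponents of all positive time moments of the instantaneous space averages for a general break-up rule. For shattering cascades we have also found the exponent of the observation time in each of the three phases. The averaging time on the transition line remains open. So does the exact frozen prefactor outside the cases listed at the end of Section 5.

Fluctuations of order one in the space-averaged flux have recently been reported for shell models on branching trees [15]. It would be interesting to see whether they obey the collective relation (19), and whether the required observation time jumps at some order $r$.
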